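# Line-of-Sight Wireless Backhaul Networks: Capacity Scaling and the Antenna Requirement for Scalability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, within a factor $n^{o(1)}$, the capacity of a random extended network of $n$ multi-antenna base stations (BSs) under line-of-sight (LoS) propagation. The result covers every pathloss exponent $\alpha>2$, and it lets the wavelength and the power decrease, and the number of antennas increase, with $n$. It follows that, with the best choice of wavelength, a scalable backhaul requires $n^{\psi^*+o(1)}$ antennas per BS. Here $\psi^*=\frac{\alpha(\alpha-2)}{4(\alpha-1)}$ for $\alpha\le3$, $\psi^*=\alpha/8$ for $3\le\alpha\le4$, and $\psi^*=1/2$ for $\alpha\ge4$. Short hops therefore attain the smallest antenna exponent if and only if $\alpha\ge4$. The achievable scheme combines hierarchical cooperation with distributed beamforming. The converse holds for all codes and improves polynomially on the usual cut-set estimate, by charging the network for the communication needed to form its transmit and receive beams.

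## I. Introduction

A wireless backhaul is *scalable* if the rate of each source-destination pair does not vanish as the network grows. Dhillon and Caire [1] asked how many antennas each BS needs for this. They showed that $\sqrt n$ antennas suffice, in an ergodic sense, if data travels over short LoS MIMO hops and the wavelength decreases as $n^{-1/2}$. Their lower bound on the number of antennas requires $\alpha>4$ and approaches $\sqrt n$ only as $\alpha\to\infty$. They also found that long hops, with each BS beamforming on its own, are less efficient than short hops.

This leaves open both the true antenna requirement and the best architecture. The difficulty is that a LoS network can be short of power and of spatial degrees of freedom (DoFs) at the same time. Its long-range channel matrices then have low rank and offer large beamforming gains, but only to BSs that first spend power on cooperating. We determine the outcome of this tradeoff.

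### A. Related Work

Multihop relaying achieves total throughput of order $\sqrt n$ in single-antenna extended networks [2], [3], and it is order-optimal for large $\alpha$ [4]. With independent random phases, Özgür, Lévêque and Tse [5] showed that the capacity is $n^{2-\min\{\alpha,3\}/2+o(1)}$. It is attained by hierarchical cooperation for $\alpha<3$ and by multihop for $\alpha\ge3$. Franceschetti, Migliore and Minero [6] showed that wave propagation leaves only about $\sqrt n/\lambda$ DoFs. Hierarchical cooperation attains the available DoFs when power is not the bottleneck [7], [8].

The closest work on the power-limited LoS regime is by Merzakreeva, Lévêque and Özgür. They found an optimal beamforming scheme for networks on a line [9], and showed that coherent relaying over several clusters improves on earlier architectures in the plane [10]. Haddad and Lévêque [11] determined the *broadcast* capacity for $\alpha=2$, using repeated amplify-and-forward beamforming and spectral norm bounds related to our Lemma 1(a). Our relay chains build on the ideas of [10], [11], and their digital version follows the fast multipole method [12]. To our knowledge, the multiple-unicast capacity of planar networks in this regime was not known for $2<\alpha<4$.

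Our converse uses dependence balance, due to Hekstra and Willems [13] and combined with auxiliary receivers by Gohari and Kramer [14]. Its receive-side inequality was suggested by the single-relay bound of El Gamal, Gohari and Nair [15]. The cost of correlating many relays also appears in Niesen and Diggavi's analysis of the diamond network [16].

### B. Novelty and Main Outcomes

*Capacity scaling law.* Let each BS have $\Psi\le1/\lambda$ antennas and power $P\le1$, and put $a=\min\{\alpha,3\}$. Theorem 2 shows that the optimal rate per pair is

$$
R(n)=n^{o(1)}\min\Big\{\frac1{\lambda\sqrt n},\ \frac{P\Psi}{\ell^{\,a-2}}\Big\},\qquad 
\ell=\min\Big\{\sqrt n,\ \Big(\frac{n^{(\alpha-1)/2}}{\lambda\Psi}\Big)^{1/a}\Big\}.
$$

When $\ell<\sqrt n$, it is the size of the distributed arrays in our scheme.

*Antenna requirement.* Corollary 1 gives the exponent $\psi^*$ for every $\alpha>2$. At $\alpha=3$, short hops use $n^{1/2}$ antennas and the cut-set estimate (5) demands only $n^{1/4}$. The correct answer is $n^{3/8}$.

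*A converse that accounts for cooperation.* Lemma 2 bounds the information crossing a cut of any Gaussian network in terms of a factorization of the channel matrix. It allows arbitrary interaction among the nodes.

## II. System Model

We use the LoS model of [1], with the wavelength as a free parameter. BSs form a unit-density Poisson process in a square of side $L=\sqrt n$. Each BS has $\Psi$ antennas, placed independently and uniformly in a square centered at it, of fixed side at most 1. With $\kappa=1/\lambda$, the gain between antennas $x,y$ of different BSs is $h(x-y)$, where

$$
h(x)=\min\{1,|x|^{-\alpha/2}\}\,e^{2\pi\mathrm i\kappa|x|}.
$$

In each slot $Y=HX+Z$, with standard complex Gaussian noise. The BSs know $H$, are full-duplex, and may share randomness. Each has average power $P$, which is thus the nearest-neighbor SNR. Sources and destinations are paired by a uniformly random permutation, and $R(n)$ is the supremum of rates achievable by all pairs simultaneously. For fixed $\alpha>2$ and an arbitrary constant $c$, we assume

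$$
1\le\Psi\le\kappa\le n^c,\qquad n^{-c}\le P\le1 .
$$

Define $a=\min\{\alpha,3\}$, $b=\kappa/\Psi$, and

$$
\ell(d)=\min\{d,(bd^{\alpha-1})^{1/a}\},\qquad R^*(d)=\min\{\kappa/d,\ P\Psi\,\ell(d)^{2-a}\}. \tag{1}
$$

The function $R^*$ is non-increasing. Also, $\ell(d)\ge b$ whenever $d\ge b$, which holds in particular if $\ell(d)<d$.

We write $f\lesssim g$ for $f=O(g)$. We write $f\preceq g$ if, for every $\delta>0$, $f\le n^\delta g$ with probability $1-n^{-\omega(1)}$. Polynomially many such bounds hold simultaneously. For example, every unit square contains $\preceq1$ BSs. With the same probability, a given square of side $u\ge\log n$ contains $\Theta(u^2)$ BSs. Information is in nats, $\|\cdot\|$ is the operator norm, and we ignore rounding in tilings.

The matrix Chernoff bound [17] implies that independent positive semidefinite matrices $M_i$ of dimension $n^{O(1)}$, with $\|M_i\|\le t$, satisfy

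$$
\Big\|\sum M_i\Big\|\preceq\Big\|\sum\mathbb EM_i\Big\|+t. \tag{2}
$$

In particular, if each column of $F$ is kept independently with probability $f$, then

$$
\|F_{\rm kept}\|^2\preceq f\|F\|^2+(\text{largest column norm})^2, \tag{3}
$$

and likewise for rows.

Use a smooth radial dyadic partition of unity to write $h=\sum_dh_d$ and $H=\sum_dH_d$, over the $O(\log n)$ scales $d=1,2,4,\dots,O(L)$. Here $h_1$ is supported on $|x|\le2$, and $h_d$ on $d/2\le|x|\le2d$ for $d\ge2$. Put $\gamma_d=(\kappa d^{1-\alpha})^{1/2}$, and let $1_U$ be the projection on the antennas in $U$.

**Lemma 1 (LoS matrices).** *Let $U,V$ be fixed regions of diameter $O(u)$, with $u\ge1$.*

*(a) If $u=O(d)$, then $\|1_UH_d1_V\|^2\preceq\Psi u^2d^{-\alpha}(1+d/b)$. Also, $\|H_d\|^2\preceq\Psi d^{2-\alpha}(1+d/b)$.*

*(b) For $d\ge2$, $H_d$ agrees between different BSs with $\Phi_d^\dagger\Omega_d\Phi_d$, where $\Omega_d$ is unitary and $\|\Phi_d1_U\|^2\preceq\gamma_d(1+u/b)$. The bound also holds if the antennas in $U$ are replaced by a continuum of density $\Psi$.*

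*(c) $\|1_UH_d\|^2\preceq\Psi d^{2-\alpha}(1+u/b)$.*

*(d) If $d\ge2$ and $u=O(d)$, then for every constant $C$, the matrix $H_d1_U$ is within $n^{-C}$ of a matrix of rank $\preceq\kappa u$. This part does not need $\Psi\le\kappa$.*

*Proof.* See Appendix A. ∎

Since $H_d$ is symmetric, (c) and (d) also hold with rows and columns exchanged.

## III. Information Theoretic Upper Bound

In this section $\ell=\ell(L)$. We count only the $\Theta(n)$ pairs whose source is in the left quarter of the network and whose destination is in the right quarter. A vertical cut in the middle third divides the BSs into sets $\mathcal L$ and $\mathcal R$.

### A. Cut-Set Estimates

At scale $d$, only antennas within $O(d)$ of the cut contribute to $H_{\mathcal{RL}}$. Cover them by $O(L/d)$ squares of side $d$ and apply Lemma 1(d). For $d=1$, simply count the antennas. Up to a negligible error, $H_{\mathcal{RL}}$ has rank $\preceq(\kappa+\Psi)L$. Each dimension carries $O(\log n)$ nats, so

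$$
nR(n)\preceq(\kappa+\Psi)L. \tag{4}
$$

Bounding information by received power and using Lemma 1(a) gives

$$
nR(n)\preceq\sum_d\|H_d\|^2PLd\preceq P\Psi L\,\big(L^{3-a}+L^{4-\alpha}/b\big). \tag{5}
$$

If $b\ge L/100$, these bounds already give $R(n)\preceq R^*(L)$. We assume $b<L/100$ from now on. The last term of (5) can then be too large, because it treats beamforming as free.

### B. The Cost of Cooperation

Consider any network $Y=HX+Z$ of multi-antenna nodes $\mathcal L\cup\mathcal R$, where $H$ has zero diagonal blocks. Each node has power at most $p$, and we put $\bar P=p|\mathcal L\cup\mathcal R|$. For a code of length $N$ and a matrix $F$ acting on some or all of the inputs, define

$$
q(F)=\frac1N\sum_{\tau=1}^N\mathbb E\|FX_\tau\|^2,\qquad q_j(F)=\frac1N\sum_{\tau=1}^N\mathbb E\|F_{\cdot j}X_{j\tau}\|^2,
$$

where $F_{\cdot j}$ is the block column of node $j$.

**Lemma 2 (Cooperation-limited cut bound).** *There is an absolute constant $c_0\in(0,1)$ with the following property. Consider a set of messages from $\mathcal L$ to $\mathcal R$ of total rate $T$. Let $g>0$ and $0\le\rho\le c_0g$, and suppose that:*

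1. *$H=SQ+W$, where $\|S\|\le1$, $Q$ is block diagonal, and $q_j(Q)\le gp$ for all $j$.*
2. *$W$ has zero diagonal blocks, and each of its block rows and block columns has squared norm at most $\rho$.*
3. *$H_{\mathcal{RL}}=AB$, and $\epsilon_i:=\|A_{i\cdot}\|^2$ is at most $c_0$ at every destination $i$.*

*Put $\beta_j=q_j(B)$, $\beta=\sum_{j\in\mathcal L}\beta_j$ and $s_j=gp+q((SQ)_{j\cdot})$. Then, up to the vanishing term of Fano's inequality,*

$$
T\lesssim\sum_{i\in\mathcal R}\big(gp\,\epsilon_i+q_i(H_{\mathcal{LR}})\big)+
\begin{cases}
\rho\bar P+g\beta/\rho,&\rho>0,\\[2pt]
\beta+\sum_{j\in\mathcal L}\sqrt{\beta_js_j},&\rho=0.
\end{cases} \tag{6}
$$

*Proof.* See Appendix B. ∎

The quantity $gp$ measures how much information a node can exchange with the others. Only single block rows of $A$ and single block columns of $B$ enter (6). Their norms can be far smaller than $\|A\|$ and $\|B\|$.

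### C. Application to the LoS Network

Tile the network by squares of side $b$, and merge the BSs of each square into one node. This can only increase capacity. We may take $Pb^2\le p\preceq Pb^2$, so $\bar P\preceq nP$. A node can subtract its own signal. We therefore replace $H_d$ by $H_d^\circ$, in which the diagonal blocks are deleted. Note that $\|H_d^\circ\|\le2\|H_d\|$.

*Decomposition of $H$.* Call a scale $d$ *short* if $d\le\ell$ or $\alpha\ge3$. Let $W$ be the sum of $H_d^\circ$ over the other scales. Let $J_d$ project on the BSs within $2d+2$ of the boundary of their square, so that $H_d^\circ=H_d^\circ J_d$. Set

$$
Q^2=(\text{number of scales})\sum_{d\text{ short}}\|H_d^\circ\|^2J_d .
$$

By Cauchy–Schwarz, $\|\sum_{d\text{ short}}H_d^\circ x\|\le\|Qx\|$ for all $x$. Hence this sum of matrices equals $SQ$ with $\|S\|\le1$. Lemma 1(a) gives

$$
q_j(Q)\preceq\sum_{d\text{ short}}\Psi d^{2-\alpha}(1+d/b)\,Pb\min\{d,b\}\preceq\frac{\Psi\ell^{3-a}}b\,p .
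$$

Lemma 1(c) bounds the block rows and columns of $W$. We may thus take

$$
g=\frac{\Psi\ell^{3-a}}b,\qquad 
\rho=\begin{cases}\Psi\ell^{2-\alpha},&\alpha<3,\\0,&\alpha\ge3,\end{cases} \tag{7}
$$

each enlarged by a factor $\preceq1$. Since $b\le\ell$, these factors can be chosen so that $\rho\le c_0g$.

*Choice of the cut.* The numbers $s_j$ do not depend on the cut, and their sum over all nodes is at most $2g\bar P$. Put $\theta_d=\max\{d,b\}/L$. Averaging over the vertical grid lines in the middle third, we find a cut such that, for every scale $d$,

$$
\sum_{j\text{ within }2d+2\text{ of the cut}}s_j\preceq\theta_d\,g\bar P. \tag{8}
$$

The nodes in this sum form a fraction $O(\theta_d)$ of all nodes. By Lemma 1(c),

$$
\sum_{i\in\mathcal R}q_i(H_{\mathcal{LR}})\preceq\sum_d\Psi d^{2-\alpha}PLd\preceq nP\Psi\ell^{2-a}. \tag{9}
$$

*Factorization across the cut.* We write $(H_d)_{\mathcal{RL}}=A_dB_d$, where both factors involve only BSs within $2d+2$ of the cut, the block rows of $A_d$ have norm at most 1, and $q_j(B_d)\preceq\phi_dp$ with

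$$
\phi_d=\begin{cases}\Psi d^{3-\alpha}/b,&d\le b,\\ \gamma_d^2=\Psi b\,d^{1-\alpha},&d>b.\end{cases}
$$

For $d\le b$, take $B_d$ to be $\|H_d\|$ times the projection on those BSs, of which each node contains $\preceq bd$. For $d>b$, use Lemma 1(b) with $u=b$ and rescale the two factors. The intermediate space can be taken finite-dimensional.

Given weights $t_d>0$, concatenate the matrices $\sqrt{t_d}A_d$ to form $A$, and stack the matrices $B_d/\sqrt{t_d}$ to form $B$. Then

$$
gp\sum_i\epsilon_i\lesssim\bar P\sum_d\theta_dgt_d,\qquad \beta\preceq\bar P\sum_d\theta_d\phi_d/t_d. \tag{10}
$$

A destination is involved only in the $O(1)$ scales $d\gtrsim L$. Condition 3 therefore holds if $t_d$ is below a small constant at these scales. Let $c_1$ be a sufficiently small constant.

*Case $\alpha\ge3$.* Here $\phi_d\le g$, and we choose $t_d=c_1(\phi_d/g)^{1/3}$. By (8) and Cauchy–Schwarz,

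$$
\sum_j\sqrt{\beta_js_j}\preceq\bar P\sum_d\theta_d\sqrt{g\phi_d/t_d}.
$$

This sum and both sums in (10) are $\preceq\bar P\max_d\theta_d(\phi_dg^2)^{1/3}$. The maximand is $\preceq\Psi/L$ for $d\le b$, and $\preceq(\Psi/L)(d^{4-\alpha}/b)^{1/3}$ for $d>b$. In both cases it is $\preceq\Psi/\ell$.

*Case $\alpha<3$.* Here $\ell^\alpha=bL^{\alpha-1}$, and we choose $t_d=c_1(\phi_d/\rho)^{1/2}$. For $d\gtrsim L$ we have $\phi_d/\rho\lesssim b^2/\ell^2\le1$, as required. At every scale,

$$
\theta_d^2\phi_d\lesssim\Psi bL^{1-\alpha}=\Psi b^2\ell^{-\alpha}.
$$

By (7) and (10), both $gp\sum\epsilon_i$ and $g\beta/\rho$ are therefore $\preceq\bar P\max_d\theta_dg\sqrt{\phi_d/\rho}\preceq\rho\bar P$.

In each case, (6) and (9) give $nR(n)\preceq nP\Psi\ell^{2-a}$. Together with (4), this proves the converse.

**Theorem 1 (Upper bound).** *For every $\alpha>2$, $R(n)\preceq R^*(\sqrt n)$.*

## IV. Short Hops and Hierarchical Cooperation

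All our rate estimates come from one inequality. If $\mathbf u\sim\mathcal{CN}(0,I)$ and $\mathbf v$ is any random vector with finite second moments, then

$$
I(\mathbf u;\mathbf v)\ge\frac{\|\mathbb E\,\mathbf v\mathbf u^\dagger\|_F^2}{\|\mathbb E\,\mathbf v\mathbf v^\dagger\|}. \tag{11}
$$

Indeed, let $\Sigma$ be the error covariance of the best linear estimate of $\mathbf u$ from $\mathbf v$. Then $I(\mathbf u;\mathbf v)\ge-\log\det\Sigma\ge\operatorname{Tr}(I-\Sigma)$, which is at least the right side of (11).

### A. Short Hops

Let every antenna send an independent Gaussian signal of power $P/\Psi$. By Lemma 1(c), the received covariance at each BS has norm $\preceq1$. By (11) and time sharing, all BSs can simultaneously send at rate $\succeq P\Psi$ to all BSs within distance $O(\log n)$. So if we tile the network by *cells* of side $\log n$, every cell can relay traffic at rate $\succeq P\Psi$.

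Now tile the network by squares of side $d$. Let $R_d$ be the supremum of $R$ such that every BS can simultaneously send at rate $R/d^2$ to every other BS in its square. Routing horizontally and then vertically loads each cell with $\preceq Rd$, so

$$
R_d\succeq P\Psi/d. \tag{12}
$$

Splitting each message evenly among all BSs, which act as relays, shows that $R(n)\succeq R_L$.

### B. The Recursion

Fix a large integer $k$ and put $K=L^{1/k}$. Below, $C$ denotes constants that depend only on $\alpha$. Implicit constants may depend on $k$. Set

$$
C_1=\frac{\alpha-1}{\alpha-2},\qquad C_0=2C_1+2.
$$

For $d\le K^{2C_0}$, (12) gives $R_d\succeq K^{-C}R^*(d)$. For larger $d\in\{K,K^2,\dots,L\}$ we will prove

$$
R_d\succeq\min\{R_D,\ K^{-C}R^*(d)\},\qquad D=d/K. \tag{13}
$$

It is essential that no power of $K$ multiplies $R_D$.

We follow the three-phase architecture of [5]. Call the squares of side $D$ *clusters*. It suffices to serve pairs of clusters whose centers are at least $d/4$ apart. Any other message can be split among the constant fraction of the BSs whose clusters are that far from both of its end clusters.

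Put $r=\min\{\Psi D^2,\kappa D^2/d\}\ge1$. A *link* is a procedure that turns a vector $\mathbf u$, whose entries are held by BSs of one cluster, into a vector $\mathbf v$ held by BSs of the other. It may depend on a random selection, drawn afresh for each use and known to all BSs. We require three properties.

- **(L1)** When all active links have independent standard Gaussian inputs, the right side of (11), computed given the selection, has mean $\succeq r$.
- **(L2)** Each BS holds on average $\preceq r/D^2$ entries of $\mathbf u$ and $\mathbf v$.
- **(L3)** Within the power constraint, every $d$-square can make $\nu$ link uses per slot, where $\nu r/d^2\succeq K^{-C}R^*(d)$.

These properties imply (13). A source draws its codeword from a Gaussian codebook, quantizes each entry to $O(\log n)$ bits, and sends it to the BS that is to hold it. The link is then used, and the quantized outputs are sent to the destination. Quantization with polynomial range and precision changes the moments in (11) negligibly. The resulting memoryless channel therefore carries $\succeq r$ nats per use.

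A rate $R$ per BS thus needs $\preceq R/r$ uses per slot for each source and each destination. By (L2), the traffic inside clusters is $\preceq R/D^2$ per pair of BSs. Time sharing between this traffic and the link uses gives (13).

Selections that violate the norm bounds below have probability $n^{-\omega(1)}$. They are skipped, which changes the means negligibly.

### C. Scales That Need No Beamforming

Suppose that $\ell(d)>d/K^{C_0}$. If $\alpha\ge3$, then (13) follows from (12).

If $\alpha<3$, then $d\le K^{3C_0}b$ and $r\ge K^{-C}\Psi d^2$. Select each antenna of the two clusters with probability $1/(1+d/b)$, which gives $\Theta(r)$ antennas per cluster on average. Let $F$ be the channel between the selected antennas. Lemma 1(a) and two applications of (3) give $\|F\|^2\preceq rd^{-\alpha}$. Counting entries gives $\mathbb E\|F\|_F^2\succeq r^2d^{-\alpha}$.

Let each selected transmit antenna send one entry of $\mathbf u$ with power $d^\alpha/r$. Activate $d$-squares at spacing $K^{C'}d$. By Lemma 1(c), the interference covariance has norm

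$$
\preceq(d^\alpha/r)\,\Psi(K^{C'}d)^{2-\alpha}(1+D/b),
$$

which is $\preceq1$ for a large enough $C'=C'(\alpha)$. This proves (L1), and (L2) is clear. A BS spends mean energy $\preceq d^\alpha/D^2$ per use. We can therefore take $\nu\succeq K^{-C}Pd^{2-\alpha}$, which gives (L3).

## V. Long Hops: Distributed Beamforming

It remains to build a link when $d>K^{2C_0}$ and $\ell:=\ell(d)\le d/K^{C_0}$. In this case

$$
\ell^a=bd^{\alpha-1},\qquad \ell\ge b,\qquad \ell\ge\sqrt d\ge K^{C_0},\qquad r=\kappa D^2/d .
$$

The link loads about $r$ symbols on a sparse set of antennas. It spreads them over many more antennas, makes one coherent long hop, and then concentrates them again.

### A. Relay Chains

Let $m=k$ if $\alpha\le3$, and $m=1$ if $\alpha>3$. Let $e$ be the unit vector from the center of the transmit cluster to that of the receive cluster. In the concentric square of side $D/2$ in each cluster, take a square lattice of *base points*, aligned with $e$ and of spacing $4(m+1)\ell$. Choose

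$$
w\in\Big[\frac{K\ell}{200m},\frac{K\ell}{100m}\Big],\qquad w\equiv4\ell\pmod{4(m+1)\ell}.
$$

A base point $x$ defines a *chain* of discs of radius $\ell$, numbered $j=0,\dots,m$. Disc $j$ is centered at $x+jwe$ in the transmit cluster, and at $x-jwe$ in the receive cluster. All discs lie in their cluster and are at least $2\ell$ apart. Each carries a weight $0\le\chi\le1$, a rescaled copy of a fixed smooth bump, which is supported in the disc and equals 1 within $\ell/2$ of its center. Define

$$
f=\frac\ell D,\qquad \mu=\frac wb,\qquad \Lambda^2=\frac{\Psi^2\ell^2w^{1-\alpha}}\kappa,\qquad \Lambda_*^2=\frac{\Psi^2\ell^2d^{1-\alpha}}\kappa=\Psi\ell^{2-a}.
$$

Let $M$ be the following matrix from the antennas of all transmit discs 0 to those of all receive discs 0. Its block for a pair of chains is the product of $2m+1$ channel matrices: up the transmit chain, across between the two discs $m$, and down the receive chain. The weight $\chi$ is inserted at each intermediate disc.

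**Lemma 3 (Coherent propagation).** $\|M\|_F^2\succeq\Lambda^{4m}\Psi^2D^4d^{-\alpha}$.

*Proof.* See Appendix C. ∎

### B. Random Selection

Mark each chain independently with probability $f$. A marked chain is *active* if no other marked base point lies within $s=K^{C_1}\ell$ of its own. Since $f(s/\ell)^2\le1/K$, each chain is active with probability at least $f/2$. In disc 0 of an active chain, make each antenna a *port* with probability $1/\mu$. Activate $d$-squares at spacing $K^{C_1}d$.

A *local step* is a simultaneous transmission from one disc to the next in all active transmit chains, or in all active receive chains. Let $F$ be the channel from all discs transmitting in such a step to one receiving disc. The disc's own chain contributes squared norm $\preceq(\gamma_w\ell/b)^2=\Lambda^2$, by Lemma 1(b). The other chains are at distance at least $s/2$ and contribute $\preceq\Psi s^{2-\alpha}\ell/b\le\Lambda^2$, by Lemma 1(c). Counting antennas bounds the rows and columns. Thus

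$$
\|F\|^2\preceq\Lambda^2,\qquad(\text{row or column norm})^2\preceq\Psi\ell^2w^{-\alpha}=\Lambda^2/\mu. \tag{14}
$$

If either side of $F$ is restricted to ports, then (3) gives $\|F\|^2\preceq\Lambda^2/\mu$. Each chain has $\preceq\Psi\ell^2/\mu$ ports. So if the transmit side is restricted to ports, the squared row norms are $\preceq\Lambda^2/\mu^2$.

For the long hop, apply (2) to the matrices $\Phi_t1_{\rm disc}\Phi_t^\dagger$ of the marked discs $m$ in a region of diameter $O(u)$, with $u\ge D$. On these discs, $\Phi_t$ has squared norm

$$
\preceq\gamma_t(fu/b+\ell/b)\lesssim\gamma_t(\ell/b)(u/D).
$$

The channel between the active discs $m$ of the two clusters therefore has squared norm $\preceq(\gamma_d\ell/b)^2=\Lambda_*^2$. Other $d$-squares enter only at scales $t\gtrsim K^{C_1}d$. They contribute

$$
\preceq\gamma_t^2(\ell/b)^2\,t/D=\Lambda_*^2K(t/d)^{2-\alpha}\lesssim\Lambda_*^2 .
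$$

Hence the whole long-hop channel into one cluster has squared norm $\preceq\Lambda_*^2$.

### C. Operation of the Link

Put $G=\mu^{1/m}$. The link operates as follows.

1. Each transmit port sends an entry of $\mathbf u$ multiplied by $\sqrt{\mu G}/\Lambda$.
2. Transmit discs $1,\dots,m-1$ in turn forward what they receive, multiplied by $\chi\sqrt G/\Lambda$.
3. Transmit discs $m$ make the long hop, with multiplier $\chi/(\sqrt\mu\,\Lambda_*)$.
4. Receive discs $m,\dots,1$ in turn forward with multiplier $\chi\sqrt G/\Lambda$. The observations at the receive ports form $\mathbf v$.

In each local step, each chain applies a fresh uniform phase when it transmits and removes that phase on reception. We average over these phases and do not include them in the selection. If $\Sigma$ is the transmit covariance, with blocks indexed by chains, then the receive covariance has blocks

$$
H_{cc}\Sigma_{cc'}H_{c'c'}^\dagger+\mathbb 1\{c=c'\}\Big(I+\sum_{c''\ne c}H_{cc''}\Sigma_{c''c''}H_{cc''}^\dagger\Big). \tag{15}
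$$

On the transmit side the covariance therefore stays block diagonal. By (14) and its versions for ports, its norm at disc $j$ is $\preceq G^j$. It is thus $\preceq\mu$ at disc $m$, and the covariance received in each cluster after the long hop has norm $\preceq1$. After $j$ further local steps, this norm is $\preceq G^j$. Restricting the last step to the ports gives

$$
\|\mathbb E\,\mathbf v\mathbf v^\dagger\|\preceq1+G^m/\mu=2.
$$

The row bounds also show that every single relaying antenna receives power $\preceq1$.

The random phases remove from $\mathbb E\,\mathbf v\mathbf u^\dagger$ all paths that change chains in a local step. This matrix is therefore $\mu/(\Lambda^{2m}\Lambda_*)$ times the restriction of $M$ to the ports. Each entry of $M$ survives with probability at least $(f/2\mu)^2$. By Lemma 3, the mean of $\|\mathbb E\,\mathbf v\mathbf u^\dagger\|_F^2$ over the selection is

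$$
\succeq\frac{f^2\Psi^2D^4d^{-\alpha}}{\Lambda_*^2}=\frac{\kappa D^2}d=r .
$$

This proves (L1). A BS has on average at most $f\Psi/\mu\lesssim r/D^2$ ports, which proves (L2). Its mean energy per use is

$$
\preceq\frac r{D^2}\Big(\frac1{\Lambda_*^2}+\frac{\mu G}{\Lambda^2}\Big)\le\frac r{D^2}\cdot\frac{\ell^{a-2}+GK^\alpha\ell^{\alpha-2}}\Psi. \tag{16}
$$

The first term comes from the long hop and the second from the local steps. For $\alpha\le3$ we have $a=\alpha$ and $G\le K$. We can then take $\nu\succeq K^{-C}\min\{1,P\Psi\ell^{2-a}d^2/r\}$, which is (L3).

### D. Digital Local Steps for $\alpha>3$

For $\alpha>3$ the second term of (16) is too large. We keep the long hop, but compute the results of the two local steps using short hops. This removes their noise and cross-talk, so the proof of (L1) still applies.

Enclose the BSs of disc 1 of each active chain in a square of side $\Theta(\ell)$. Subdivide this square dyadically, down to side $\Theta(\log n)$. In each subsquare, choose a uniformly random BS as its leader. The entries of $\mathbf u$ or $\mathbf v$ that belong to the chain are now held by the top leader. It holds $\preceq\Psi\ell^2/\mu$ entries, and a given BS is a top leader with probability $\lesssim f/\ell^2$. Hence (L2) still holds.

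By Lemma 1(d), the channel between the ports and a subsquare $U$ of side $u$ has rank $\preceq\kappa u$, up to an arbitrarily small polynomial error.

- On the transmit side, the vector needed in $U$ is therefore described by $\preceq\kappa u$ numbers. The leader of $U$ computes the descriptions for its four subsquares and sends them to their leaders. The lowest leaders deliver the entries to the BSs.
- On the receive side, the contribution of $U$ to the port outputs is likewise described by $\preceq\kappa u$ numbers. The lowest leaders collect the observations. Each leader adds the contributions it receives and passes the description of the sum upward.

With $O(\log n)$ bits per number, all errors are negligible.

A horizontal-then-vertical route between the random leaders of $U$ and of one of its four subsquares meets a given cell with probability $\preceq1/u$. Summing over levels, the mean load on a cell is $\preceq f\kappa$ per use. By Section IV-A, short hops support $\nu\succeq P\Psi/(f\kappa)$ uses per slot, that is,

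$$
\nu r/d^2\succeq K^{-3}P\Psi/\ell .
$$

Time sharing with the long hop, whose energy is the first term of (16), gives (L3).

We have now proved (13) in all cases. Since $R^*$ is non-increasing, at most $k$ applications give $R(n)\succeq n^{-C/(2k)}R^*(L)$. The constant $C$ does not depend on $k$, and $k$ is arbitrary. Combining this with Theorem 1 gives the main result.

**Theorem 2 (Capacity scaling).** *Let $\alpha>2$, $1\le\Psi\le\kappa\le n^c$ and $n^{-c}\le P\le1$. For every $\delta>0$, with probability tending to one,*

$$
n^{-\delta}R^*(\sqrt n)\le R(n)\le n^\delta R^*(\sqrt n),
$$

*where $R^*$ is given by (1).*

**Corollary 1 (Antenna requirement).** *Let $P=1$ and $\Psi=\lceil n^\psi\rceil$, and define*

$$
\psi^*(\alpha)=\begin{cases}
\dfrac{\alpha(\alpha-2)}{4(\alpha-1)},&2<\alpha\le3,\\[8pt]
\alpha/8,&3\le\alpha\le4,\\[2pt]
1/2,&\alpha\ge4 .
\end{cases}
$$

*If $0\le\psi<\psi^*$, then $R(n)\to0$ in probability for every choice of $\kappa\in[1,n^c]$. If $\psi>\psi^*$, then $R(n)\to\infty$ in probability for $\kappa=n^{1/2+\delta}$, with $\delta>0$ small enough.*

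*Proof.* At $\kappa=L$ we have $\ell(L)=\min\{L,(L^\alpha/\Psi)^{1/a}\}$. The exponent of $\Psi\ell(L)^{2-a}$ is then strictly increasing in $\psi$ and vanishes at $\psi^*$. This exponent is also continuous and non-increasing in $\log_n\kappa$.

Let $\psi<\psi^*$ and take $\delta$ small. If $\kappa\le n^{1/2-\delta}$, apply (4), which does not need $\Psi\le\kappa$. Otherwise apply Theorem 1. If $\psi>\psi^*$, apply Theorem 2, using only $\min\{\Psi,\lfloor\kappa\rfloor\}$ antennas per BS. ∎

**Remark 1 (Scalability with short hops).** The short hop scheme of [1] ties the wavelength to the array by setting $\kappa=\Psi$. For this choice and $P=1$, Theorem 2 gives $R(n)=\Psi n^{-1/2+o(1)}$ for every $\alpha>2$. Under that coupling, no code improves on the antenna exponent $1/2$. The savings for $\alpha<4$ come from keeping the wavelength near $n^{-1/2}$ while removing antennas.

## VI. Discussion

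*a) Single-antenna networks.* Take $\Psi=P=1$, $\alpha=3$ and $\lambda=n^{-1/8}$. The total capacity is then $n^{5/8+o(1)}$, whereas it is $n^{1/2+o(1)}$ with independent random phases [5]. LoS propagation removes DoFs, but in this example it increases capacity by a power of $n$.

*b) Energy per bit.* Take $\Psi=\lambda=1$ and $P\le n^{-1/2}$. The energy per bit $P/R(n)$ is $L^{\zeta+o(1)}$, where $\zeta=(\alpha-1)(\alpha-2)/\alpha$ for $\alpha\le3$, $\zeta=(\alpha-1)/3$ for $3\le\alpha\le4$, and $\zeta=1$ for $\alpha\ge4$.

*c) Scope.* The scheme needs exact channel knowledge and phase synchronization, and its $n^{o(1)}$ overhead may be large at practical network sizes. The converse applies a fortiori to systems without these capabilities. As in [1], the model combines LoS phases with an empirical pathloss exponent. Any dependence of the element gains on the wavelength is absorbed in $P$.

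## VII. Concluding Remarks

We determined the capacity exponent of LoS extended networks with bounded nearest-neighbor SNR, and with it the antenna requirement of a scalable backhaul. The critical pathloss exponent is 4. Below it, long hops between cooperating groups of BSs need polynomially fewer antennas than short hops. The best group size balances the beamforming gain against the cost of forming the beams. Open problems include reducing the $n^{o(1)}$ gap, treating an SNR that grows with $n$, and accounting for the cost of learning the channel.

## Appendix

### A. Proof of Lemma 1

*Fourier bound.* We claim that

$$
|\hat h_d(\omega)|\lesssim d^{(3-\alpha)/2}\kappa^{-1/2}\big(1+d\,\big||\omega|-\kappa\big|\big)^{-N}, \tag{17}
$$

for every fixed $N$ if $d\ge2$, and for $N=0$ if $d=1$.

Use polar coordinates $x=t\theta$. If $|\omega|\le\kappa/2$, the phase $2\pi t(\kappa-\omega\cdot\theta)$ has $t$-derivative at least $\pi\kappa$. Integrating by parts $N+1$ times gives the stronger bound $d^{2-\alpha/2}(\kappa d)^{-N-1}$.

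If $|\omega|>\kappa/2$, the angular integral is $2\pi J_0(2\pi|\omega|t)$, where $J_0$ is the Bessel function. For $d=1$, use $|J_0(z)|\lesssim z^{-1/2}$. For $d\ge2$, write $J_0(z)=\sum_\pm e^{\pm\mathrm iz}a_\pm(z)$, where $|a_\pm^{(j)}(z)|\lesssim z^{-1/2-j}$ for $z\ge1$, and integrate by parts $N$ times. This proves (17).

For $d\ge2$, it follows that $\int|\hat h_d|\lesssim\gamma_d$. It also follows that the integral over any disc of radius $1/u$ is $\lesssim\gamma_d/(\kappa u)$, because every circle meets that disc in length $O(1/u)$.

Let $\varphi$ be a smooth bump at scale $u$ that equals 1 on $U$. A function $F$ supported in $U$ satisfies $\hat F=\hat\varphi*\hat F$, and hence $|\hat F|^2\lesssim|\hat\varphi|*|\hat F|^2$. Therefore

$$
\int|\hat h_d||\hat F|^2\lesssim\big\||\hat\varphi|*|\hat h_d|\big\|_\infty\|F\|_2^2\lesssim\frac{\gamma_du}\kappa\|F\|_2^2. \tag{18}
$$

*Sampling.* Given the BS locations, the antennas are independent and have total density $\preceq\Psi$. For a Hilbert-space-valued function $v$, (2) gives

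$$
\Big\|\sum_{\text{antennas }x\in U}v(x)v(x)^\dagger\Big\|\preceq\Psi\Big\|\int_Uvv^\dagger\Big\|+\sup_U\|v\|^2. \tag{19}
$$

The functions used below are $n^{O(1)}$-Lipschitz. Rounding $x$ to a polynomially fine grid therefore reduces the dimension to $n^{O(1)}$, with negligible error.

*Part (b).* Let $\Phi_d$ have the columns $v(x)=|\hat h_d(\omega)|^{1/2}e^{-2\pi\mathrm i\omega\cdot x}\in L^2(d\omega)$, and let $\Omega_d$ multiply by the phase of $\hat h_d$. Fourier inversion gives the factorization. The continuum bound is (18), and the discrete bound follows from (19).

*Part (a).* The integral operator with kernel $h_d$ from $L^2(V)$ to $L^2(U)$ has squared norm $\lesssim u^2d^{1-\alpha}/\kappa$. This follows from (18) for $d\ge2$ and from (17) for $d=1$.

First let the rows and columns belong to disjoint sets of BSs, so that their antennas are independent. Applying (19) to the rows and then to the columns bounds the squared norm by

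$$
\preceq\Psi^2u^2d^{1-\alpha}/\kappa+\Psi u^2d^{-\alpha},
$$

as claimed. In general, label the BSs by binary strings of length $O(\log n)$, and group pairs of BSs by the first bit at which they differ. Each group gives a direct sum of blocks between disjoint sets of BSs, so the same bound holds.

For the bound on $\|H_d\|$, tile the network by $d$-squares. Each interacts with $O(1)$ others.

*Part (c).* If $d\le\max\{u,b\}$, use (a). Otherwise, (b) gives the bound $\gamma_d^2(1+u/b)(d/b)=\Psi d^{2-\alpha}(1+u/b)$.

*Part (d).* For each $x$, expand $y\mapsto\varphi(y)h_d(x-y)$ in a Fourier series of period $\Theta(u)$. By (17) and $u=O(d)$, the coefficient at $\omega$ is at most $n^{O(1)}(1+u||\omega|-\kappa|)^{-N}$. Keep the $O(n^{2\delta}\kappa u)$ frequencies with $||\omega|-\kappa|\le n^\delta/u$. They do not depend on $x$. For large $N$, the others contribute less than $n^{-C}$ to the matrix norm. ∎

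### B. Proof of Lemma 2

We repeatedly use the *energy bound*. Suppose a variable equals $\xi$ plus fresh standard Gaussian noise. Then its conditional mutual information with anything independent of that noise is at most $\mathbb E\|\xi-\xi_0\|^2$, for any $\xi_0$ determined by the conditioning. Below, each occurrence of "noise" denotes an independent standard Gaussian vector.

**Step 1: An equivalent network.** In each slot, let node $i\in\mathcal R$ publish $O_i=\sqrt2Q_{ii}X_i+\text{noise}$, and let it privately receive

$$
Y_i=\sqrt2\,(W_{i\mathcal R}X_{\mathcal R}+A_{i\cdot}BX_{\mathcal L})+Z_i. \tag{20}
$$

Nodes in $\mathcal L$ keep their original outputs. Adding a shared Gaussian vector of covariance $(I-S_{\mathcal{RR}}S_{\mathcal{RR}}^\dagger)/2$ to $(S_{\mathcal{RR}}O+Y_{\mathcal R})/\sqrt2$ reproduces the original channel to $\mathcal R$. The code can therefore be run with its law unchanged.

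Put $\eta=\rho/g$. We introduce auxiliary observations, which the code does not use:

$$
G=BX_{\mathcal L}+\text{noise},\qquad G'=\sqrt\eta\,WX+\text{noise},\qquad \tilde O_i=\sqrt g\,X_i+\text{noise}\quad(i\in\mathcal R).
$$

In each slot we first reveal $(G,G')$, then reveal the pairs $(O_i,\tilde O_i)$ one at a time, and then deliver the private outputs. After the last slot, the nodes of $\mathcal R$ reveal their message estimates one at a time. We call a pair $(O_i,\tilde O_i)$, or the estimate of node $i$, an *announcement* of $i$.

Let $\Pi$ denote everything revealed so far, together with all shared randomness and all messages that are not being counted. Let $\sigma_i$ consist of node $i$'s counted messages, private randomness and private outputs so far. Let $\omega_i=(\sigma_j)_{j\ne i}$.

**Step 2: Dependence balance.** For a growing conditioning variable $\pi$, consider $\Delta=I(\sigma_i;\omega_i\mid\pi)$. It is initially zero and is never negative. The chain rule gives three rules.

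- **(B1)** Appending $U$ to $\pi$ changes $\Delta$ by $I(\sigma_i;U\mid\omega_i,\pi)-I(\sigma_i;U\mid\pi)$.
- **(B2)** If $U$ is generated from $(\sigma_i,\pi)$ and fresh randomness, this change equals $-I(U;\omega_i\mid\pi)$. If $U$ is generated from $(\omega_i,\pi)$ and fresh randomness, the change is at most zero.
- **(B3)** Delivering the private outputs increases $\Delta$ by at most the *inflow* $I(Y_i;\omega_i\mid\sigma_i,\pi)$ plus the *outflow* $I(\sigma_i;Y_{-i}\mid\omega_i,\pi)$.

**Step 3: The transmit side.** We first prove an inequality for a single slot. Let $\xi=\sum_jF_jX_j$ and $V_t=\sqrt t\,\xi+\text{noise}$. Let $m(t)$ and $m_j(t)$ be the minimum mean square errors of estimating $\xi$ from $(V_t,\Pi)$ and from $(V_t,\Pi,X_j)$, respectively. Then

$$
m(t)=\sum_j\mathbb E\big\langle F_jX_j,\ \mathbb E[\xi|V_t,\Pi,X_j]-\mathbb E[\xi|V_t,\Pi]\big\rangle
\le\sum_j\sqrt{\mathbb E\|F_jX_j\|^2\,(m(t)-m_j(t))}.
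$$

The I-MMSE identity [18] gives $\int_0^1m=I(X;V_1|\Pi)$ and $\int_0^1(m-m_j)=I(X_j;V_1|\Pi)$. Since $m$ is non-increasing,

$$
m(1)\le I(X;V_1|\Pi)\le\sum_j\sqrt{\mathbb E\|F_jX_j\|^2\ I(X_j;V_1|\Pi)}. \tag{21}
$$

We apply this with $V_1=(G,G')$ in order to bound

$$
\Gamma=\frac1N\sum_\tau I(X_\tau;G_\tau,G'_\tau\mid\Pi).
$$

Node $j$ contributes power at most $\hat\beta_j=\beta_j+\eta\rho p$ to $(G,G')$, where $\beta_j=0$ for $j\in\mathcal R$. Let $e_j$ be the time average of the mean square error of estimating $(WX)_j$ from $\Pi$, at the moment of delivery. If $\rho=0$, then $e_j=0$. Otherwise, the first inequality in (21) gives $\sum_je_j\le\Gamma/\eta$.

The signal in (20) equals $\sqrt2((WX)_i+(SQ)_{i\mathcal L}X_{\mathcal L})$. Put $s'_j=s_j$ on $\mathcal L$ and $s_j'=gp+q((SQ)_{j\mathcal L})$ on $\mathcal R$, so that $\sum_js'_j\lesssim g\bar P$. By the energy bound, the average inflow of node $j$ is $\lesssim s'_j+e_j$. Its average outflow is $\lesssim q_j(Q)+\rho p\lesssim gp$. Applying (B1)–(B3) with $\pi=\Pi$ gives

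$$
\frac1N\sum_\tau I(\sigma_j;G_\tau,G'_\tau\mid\Pi)\lesssim\hat\beta_j+s'_j+e_j .
$$

The input $X_j$ is a function of $(\sigma_j,\Pi)$. So (21) and Cauchy–Schwarz over time give

$$
\Gamma\lesssim\sum_j\sqrt{\hat\beta_j(\hat\beta_j+s'_j+e_j)}.
$$

If $\rho>0$, put $\hat\beta=\beta+\eta\rho\bar P$. Then $\Gamma\lesssim\hat\beta+\sqrt{(\hat\beta/\eta)(\rho\bar P+\Gamma)}$, which implies $\Gamma\lesssim\hat\beta/\eta+\rho\bar P$. We conclude that

$$
\Gamma\lesssim\begin{cases}\rho\bar P+g\beta/\rho,&\rho>0,\\ \beta+\sum_{j\in\mathcal L}\sqrt{\beta_js_j},&\rho=0.\end{cases} \tag{22}
$$

**Step 4: The receive side.** Fix $i\in\mathcal R$, and let $T_i$ be the rate of the counted messages that it decodes. Fix $\epsilon>2(\epsilon_i+\eta)$. We claim that

$$
\frac1N\sum_UI(U;\omega_i\mid\Pi)\lesssim\epsilon\,(gp+T_i)+q_i(H_{\mathcal{LR}})+\rho p. \tag{23}
$$

The sum is over the announcements $U$ of node $i$, with $\omega_i$ and $\Pi$ taken just before $U$. If $\epsilon\ge1/4$, the claim follows from the energy bound and the entropy of the estimate. Assume $\epsilon<1/4$.

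Split $\Pi=(\pi,\mathcal G)$, where $\mathcal G$ consists of the variables $G$ and $\tilde O_j$, $j\ne i$. The noises in $\mathcal G$ affect nothing else, and its signals are determined by $(\omega_i,\pi)$. Hence $U$ and $\mathcal G$ are independent given $(\omega_i,\pi)$, and

$$
I(U;\omega_i\mid\Pi)=I(U;\omega_i\mid\pi)-I(U;\mathcal G\mid\pi). \tag{24}
$$

Write (20) in slot $\tau$ as $Y_{i\tau}=\xi_\tau+Z_{i\tau}$. Since $W_{ii}=0$, the vector $\sqrt2(A_{i\cdot}G_\tau+g^{-1/2}W_{i\mathcal R}\tilde O_\tau)$ is a function of $\mathcal G$. It equals $\xi_\tau$ plus Gaussian noise of covariance at most $\epsilon I$. Add independent padding noise to obtain $\xi_\tau+\tilde Z_\tau$, with $\tilde Z_\tau\sim\mathcal{CN}(0,\epsilon I)$. Let $Z'_\tau$ be $Z_{i\tau}$ plus independent Gaussian noise of covariance $(\frac1{4\epsilon}-1)I$, and define

$$
V_\tau=\xi_\tau+\tilde Z_\tau+2\epsilon Z'_\tau .
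$$

The vector $V_\tau-\xi_\tau$ has covariance $2\epsilon I$, and its cross-covariance with $Z_{i\tau}$ is also $2\epsilon I$. Therefore $Y_{i\tau}-V_\tau$ is independent of $V_\tau-\xi_\tau$. As long as we do not condition on $\mathcal G$, we may thus regard $V_\tau$ as generated from $(\omega_i,\pi)$ with fresh noise, and $Y_{i\tau}$ as generated from $V_\tau$ with fresh noise.

Let $V$ collect the $V_\tau$ of the completed slots, and let $Z'$ be the whole sequence $(Z'_\tau)$. Then $V$ is a function of $(\mathcal G,Z')$ and the independent padding, so

$$
\begin{aligned}
I(U;\omega_i|\pi)&\le I(U;V|\pi)+I(U;\omega_i|\pi,V)\\
&\le I(U;\mathcal G|\pi)+I(U;Z'|\Pi)+I(U;\omega_i|\pi,V).
\end{aligned}
$$

Substituting in (24),

$$
I(U;\omega_i\mid\Pi)\le I(U;Z'\mid\Pi)+I(U;\omega_i\mid\pi,V). \tag{25}
$$

*The first term of (25).* By the chain rule, its sum over $U$ is at most $I(\Pi_{\rm end};Z')$. The Gaussian strong data processing inequality [19] gives

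$$
I(\Pi_{\rm end};Z')\le4\epsilon\,I(\Pi_{\rm end};Z_i),
$$

where $Z_i$ is the whole noise sequence of node $i$. Explicitly, if $Z_i$ has complex dimension $N'$ and $I_0=I(\Pi_{\rm end};Z_i)$, the conditional entropy power inequality bounds the left side by $-N'\log(1-4\epsilon+4\epsilon e^{-I_0/N'})\le4\epsilon I_0$.

To bound $I_0$, expand $I(Z_i;\Pi_{\rm end},\omega_{i,\rm end})$ in the order in which the variables are generated. Given the earlier ones, each new observation is a known vector, plus a matrix times $X_i$, plus fresh noise. These signals have total energy $\lesssim Ngp$. The estimates of the other nodes add nothing, and that of node $i$ adds at most $NT_i$. Hence $I_0\lesssim N(gp+T_i)$.

*The second term of (25).* Consider $\Delta=I(\sigma_i;\omega_i\mid\pi,V)$. By (B2), each announcement of $i$ decreases $\Delta$ by exactly this term. The variables $O_j$ and the estimates of the other nodes do not increase it. By (B1), revealing $G'$ increases it by at most $N\eta\rho p$ in total.

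At each delivery, first append $Y_{-i}$ to $\omega_i$. By the energy bound, this adds $\lesssim N(q_i(H_{\mathcal{LR}})+\rho p)$ in total. Next append $V_\tau$ to the conditioning, which does not increase $\Delta$, by (B2). Finally append $Y_{i\tau}$ to $\sigma_i$. This leaves $\Delta$ unchanged, because $Y_{i\tau}$ is $V_\tau$ plus fresh noise.

Since $\Delta\ge0$, the second terms of (25) sum to $\lesssim N(q_i(H_{\mathcal{LR}})+\rho p)$. This proves (23).

**Step 5: Conclusion.** The counted messages are part of $\omega_i$ for every $i\in\mathcal R$, and their estimates are part of $\Pi_{\rm end}$. By Fano's inequality and the chain rule, $T-o(1)$ is at most $\Gamma$ plus the sum over $i\in\mathcal R$ of the left side of (23).

For each $i$, let $\epsilon$ decrease to $2(\epsilon_i+\eta)$. The terms $\epsilon T_i$ then total $O(c_0T)$, and they are absorbed in the left side if $c_0$ is small. The terms $\eta gp$ and $\rho p$ total $O(\rho\bar P)$. Together with (22), this gives (6). ∎

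### C. Proof of Lemma 3

Let $x$ range over the antennas of the transmit discs 0, and $z$ over those of the receive discs 0. Define

$$
\Theta=\sum_{x,z}\chi(x)\chi(z)\,\overline{h(z-x)}\,M(z,x),\qquad \Theta_0=\Lambda^{2m}\Psi^2D^4d^{-\alpha}.
$$

By Cauchy–Schwarz, $|\Theta|^2\preceq\Psi^2D^4d^{-\alpha}\|M\|_F^2$. It therefore suffices to show that $|\Theta|\gtrsim\Theta_0$.

Call the union of the discs with a given number in one cluster a *layer*. There are $2m+2$ layers, and $\Theta$ is a sum over one antenna from each. Let $\bar\Theta$ be the same expression with every sum replaced by $\Psi$ times an integral.

*The continuum value.* Fix two chains and the endpoints $x,z$. Take coordinates along and across $e$, and fix the longitudinal coordinates of the $2m$ intermediate points. The resulting longitudinal gaps are $t_j=\Theta(w)$ for $0\le j\le2m$, $j\ne m$, and $t_m=\Theta(d)$.

The segment $xz$ has slope $\varsigma$ with $|\varsigma|\le8/K$. Write the transverse offsets of the intermediate points from this segment as $\ell v_1,\dots,\ell v_{2m}$, and put $v_0=v_{2m+1}=0$. On the support of the weights, $v=O(1)$. The length of the path minus $|z-x|$ is $(\ell^2/w)\,\Xi(v)$, where

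$$
\Xi(v)=\sum_{j=0}^{2m}\frac{wt_j}{\ell^2}\,\varphi\Big(\frac{\ell(v_{j+1}-v_j)}{t_j}\Big),\qquad
\varphi(y)=\sqrt{1+(\varsigma+y)^2}-\sqrt{1+\varsigma^2}-\frac{\varsigma y}{\sqrt{1+\varsigma^2}} .
$$

The linear terms may be subtracted because they telescope.

On bounded sets, all derivatives of $\Xi$ are bounded uniformly in $n$. Its Hessian is at least a constant times the form $\sum_{j\ne m}(v_{j+1}-v_j)^2$, which is positive definite. Its only critical point is $v=0$, where $\Xi=0$.

The amplitude is $w^{-\alpha m}d^{-\alpha/2}A(v)$, where $A\ge0$ has bounded support and uniformly bounded derivatives. Put $\Upsilon=\kappa\ell^2/w$, which tends to infinity. The stationary phase theorem [20, Theorem 7.7.5] gives, uniformly,

$$
\int e^{2\pi\mathrm i\Upsilon\,\Xi(v)}A(v)\,dv=\Upsilon^{-m}\Big(\frac{\mathrm i^mA(0)}{\sqrt{\det\Xi''(0)}}+O(\Upsilon^{-1})\Big).
$$

The remaining phase $e^{2\pi\mathrm i\kappa|z-x|}$ is cancelled by $\overline{h(z-x)}$. All leading terms in $\bar\Theta$ thus have the same phase $\mathrm i^m$.

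If $x$ and $z$ lie within $\ell/8$ of the centers of their discs, then the segment passes within $\ell/4$ of the center of every disc of the two chains. This is because $8(mw+\ell)/K\le\ell/8$. Hence $A(0)\gtrsim1$ on a constant fraction of the domain of the other variables. Each end layer has area $\Theta(D^2)$, so

$$
|\bar\Theta|\gtrsim\Psi^2D^4d^{-\alpha}\,\big(\Psi^2\ell^4w^{-\alpha}/\Upsilon\big)^m=\Theta_0 .
$$

*Concentration.* We pass from $\Theta$ to $\bar\Theta$ one layer at a time. Every intermediate expression is the trace of a cyclic product of $2m+2$ operators between layers.

Of these, $2m$ are block diagonal over chains and have norm $\preceq\Lambda$. The other two act between the clusters and have norm $\preceq\gamma_dD/b$. Both bounds follow from Lemma 1(b), for discrete and continuous layers alike. By counting, each row and column has norm $\preceq\mu^{-1/2}$ times the corresponding bound.

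Condition on all layers but one. An antenna in the remaining layer enters through one row and one column. Its contribution therefore has absolute value

$$
\preceq\frac{\Lambda^{2m}(\gamma_dD/b)^2}\mu=\frac{\Theta_0\,d}{\Psi D^2w}.
$$

Different layers involve BSs in disjoint regions, so they are independent. The expression is thus a Poisson sum with $O(D^2)$ terms on average, one for each BS, each of size $\preceq\Theta_0d/(D^2w)$. By Campbell's formula, its mean is the expression with this layer made continuous. By Bernstein's inequality, its deviation from that mean is

$$
\preceq\frac{\Theta_0\,d}{Dw}\lesssim\frac{\Theta_0}\ell .
$$

Since $\ell\ge K^{C_0}$ is at least a fixed power of $n$, we get $|\Theta-\bar\Theta|=o(\Theta_0)$ with probability $1-n^{-\omega(1)}$. ∎
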